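\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\hg}{\hat g}
\newcommand{\hD}{\hat\nabla}
\newcommand{\jt}[1]{\langle #1\rangle}

\title[A short proof of stability for SUSY compactifications]
{A short proof of the global stability of spacetimes with supersymmetric compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersson, Blue, Wyatt and Yau proved that the product of $(1+n)$-dimensional Minkowski space, $n\geq9$, with a compact Ricci-flat manifold carrying a parallel spinor is a stable solution of the vacuum Einstein equations. This paper gives a short proof of their theorem. It uses one unweighted energy on the level sets of $t$ and one $L^{4/3}$--$L^4$ decay estimate, which is read off from the Euclidean heat kernel. The proof also improves the decay rate in $t$ from $(n-2)/4$ to $(n-1)/4$, and it extends to $n\geq6$.
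\end{abstract}

\maketitle

\section{Introduction}

Let $(K,k)$ be a closed Ricci-flat Riemannian manifold of dimension $d\geq 1$, some cover of which is spin and carries a nonzero parallel spinor. With $\eta$ the Minkowski metric on $\R^{1+n}$, the product metric
\[
\hg=\eta+k
\]
solves the vacuum Einstein equations on $\R^{1+n}\times K$. Following \cite{ABWY}, we call this a spacetime with a supersymmetric compactification. Calabi--Yau, $G_2$ and $Spin(7)$ manifolds are examples of such $K$. Penrose \cite{Penrose} argued that these spacetimes should be classically unstable. Andersson, Blue, Wyatt and Yau \cite{ABWY} showed that, for $n\geq9$, they are stable under localised perturbations. The purpose of this paper is to prove their theorem by a simpler method.

We write $\Sigma=\R^n\times K$, and $\bar g$ for the product metric on $\Sigma$. Greek indices refer to spacetime and $a,b,c$ to $\Sigma$. Pointwise norms and inner products are those of $g_E=\di t^2+\bar g$. We set
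\[
\jt t=(1+t^2)^{1/2},\qquad \beta=\frac{n-1}{4}.
\]
Implicit constants depend only on $n$, $(K,k)$ and the number of derivatives involved. The remaining terms in the following statement are defined in section \ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $n\geq9$ and $N\geq 4n+2d+10$, and let $(\R^{1+n}\times K,\hg)$ be a spacetime with a supersymmetric compactification. Let $g_S$ be the Schwarzschild metric in harmonic coordinates, with mass parameter $C_S\geq0$. For all sufficiently small $\epsilon>0$ the following holds.

Let $(\Sigma,\gamma,\kappa)$ be an initial data set with $\gamma=g_S|_{t=0}+k$ and $\kappa=0$ for $|x|\geq1$, and with
\begin{equation}\label{eq:small}
\sum_{j\leq N}\|\nabla[\gamma]^j(\gamma-\bar g)\|_{L^2(\Sigma)}^2
+\sum_{j\leq N-1}\|\nabla[\gamma]^j\kappa\|_{L^2(\Sigma)}^2+C_S^2\leq\epsilon .
\end{equation}
Then the vacuum Einstein equations have a solution $g$ on $\R^{1+n}\times K$ with these data, in the $\hg$-wave gauge, and
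\begin{equation}\label{eq:decay}
\sup_{\R^{1+n}\times K}\jt t^{2\beta}\,|g-\hg|^2\lesssim\epsilon .
\end{equation}
The spacetime $(\R^{1+n}\times K,g)$ is globally hyperbolic and causally geodesically complete.
\end{theorem}

This contains \cite[Theorem 1.1]{ABWY}, where $N$ is sufficiently large and \eqref{eq:decay} is stated on hyperboloids, with the smaller weight $t^{(n-2)/2}$. Corollary \ref{cor:six} extends the result to $n\geq6$. We have not tried to minimise $N$. We also do not reprove the additional bound $|g-\hg|\lesssim(t^2-|x|^2)^{-(n-2)/4}$ inside the light cone from \cite[Theorem 5.1]{ABWY}, which is not part of the main theorem there.

In the wave gauge, $h=g-\hg$ satisfies an equation
\[
\partial_t^2h+(-\Delta_x+\mL)h=F,
\]
where $\mL\geq0$ acts only on $K$ and $F$ is at least quadratic in $h$ and its derivatives. The heat semigroup of $-\Delta_x+\mL$ is the Euclidean one composed with a contraction of $L^2(K)$, even at complex times. An absolutely convergent integral converts this observation into decay of linear waves at the rate $t^{-\beta}$, from $L^{4/3}$ to $L^4$ in $x$. Massless and massive modes are never separated. The rest of the argument comes from three facts:
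\begin{itemize}
\item $\frac34=\frac12+\frac14$, so $F$ is bounded in $L^{4/3}$ by an energy times the decaying norm;
\item $\jt t^{-\beta}$ is integrable for $n\geq6$;
\item the Schwarzschild tail $|x|^{2-n}$ belongs to $L^{4/3}$ at infinity for $n\geq9$.
\end{itemize}
The proof therefore needs no hyperboloidal foliation, Lorentz vector fields, weighted Sobolev inequalities or Hardy inequalities. Nor does it need to locate a region in which the solution remains Schwarzschild.

\subsection*{Background and Previous Work}
The vector-field proof in \cite{ABWY} is the only earlier proof known to us for general $K$. We take from it the choice of gauge and the idea of building $\mL$ into the energy, with positivity supplied by Dai, Wang and Wei \cite{DWW}. None of its estimates is used. For $n=3$, Wyatt \cite{Wyatt} treated perturbations that are independent of an internal torus, and Huneau, Stingo and Wyatt \cite{HSW} treated general perturbations when $K$ is a circle. Those results depend on the structure of the nonlinearity and are beyond the present method.

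The combination of an energy estimate with $L^{p'}$--$L^p$ decay is due to Klainerman and Ponce \cite{KP} and Shatah \cite{Shatah}, including the threshold $n\geq6$ for quadratic wave equations. Lesky and Racke \cite{LR} carried it over to waveguides, using eigenfunction expansions, and theirs is the closest earlier work in method. The spaces $L^p(\R^n;L^2(K))$ were used for dispersive equations on products by Tzvetkov and Visciglia \cite{TV} and by Hari and Visciglia \cite{HV}. Passing from Schr\"odinger to wave estimates by subordination is also a known idea; frequency-localised versions appear in \cite{MS,FSW}. Here the classical formula \cite[Chapter III, \S2]{Stein}, continued to complex time, is enough. The contribution of this paper is to show that these tools yield theorem \ref{thm:main} directly.

\subsection*{Outline of Paper}
Section \ref{sec:prelim} fixes notation and states the standard results that we quote. The decay estimate is proved in section \ref{sec:disp} and the energy estimate in section \ref{sec:energy}. Section \ref{sec:proof} combines them.

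\section{Preliminaries}\label{sec:prelim}

\subsection{Parallel spinors and the Lichnerowicz Laplacian}
Let $\hD$ and $\hat R$ be the connection and curvature of $\hg$, and let $\nabla$ denote $\hD$ in the directions tangent to $\Sigma$. The metric $g_E$ is parallel, and $\partial_t$ commutes with $\nabla$. On symmetric spacetime $2$-tensors define
\[
(\hat R\circ u)_{\mu\nu}=\hat R_{\mu\rho\nu\sigma}u^{\rho\sigma},\qquad
\mL=-\Delta_K-2\hat R\circ{},\qquad A=-\Delta_x+\mL,
\]
where $\Delta_K$ is the connection Laplacian of $K$. The spinor enters only through the following result.

\begin{theorem}[{\cite[Theorem 1.1]{DWW}}]\label{thm:DWW}
If a closed Riemannian manifold $(K,k)$ has a cover that is spin and admits a nonzero parallel spinor, then $\int_K\langle\mL u,u\rangle\geq0$ for every symmetric $2$-tensor $u$ on $K$.
\end{theorem}

A spacetime tensor splits orthogonally into parts with zero, one or two indices along $K$, and $\mL$ preserves this splitting. On the first two parts $\mL=-\Delta_K$. Thus $\mL$ is a nonnegative self-adjoint elliptic operator on $L^2(K)$, for all components. It follows that $A$ is self-adjoint on $L^2(\Sigma)$ with $A\geq-\Delta_x$, so $A$ is nonnegative and injective. We set
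\[
\Lambda=A^{1/2}.
\]

\subsection{Sobolev norms}
\begin{definition}[Mixed norms]
For a tensor $u$ on $\Sigma$, let
\[
\|u\|_{j,p}=\sum_{l\leq j}\|\nabla^lu\|_{L^p(\R^n;L^2(K))},\qquad \|u\|=\|u\|_{0,2}.
\]
In particular, $\|\cdot\|_{j,2}$ is the norm of $H^j(\Sigma)$.
\end{definition}

Elliptic regularity on $K$ gives $\|u\|_{H^l(K)}\sim\|(1+\mL)^{l/2}u\|_{L^2(K)}$. Applying this for each $x$, and using Plancherel's theorem when $p=2$, we obtain
\begin{equation}\label{eq:elliptic}
\|u\|_{j,p}\sim\sum_{|\alpha|+l\leq j}\|\partial_x^\alpha(1+\mL)^{l/2}u\|_{0,p},
\qquad \|u\|_{j,2}\sim\|u\|+\|\Lambda^ju\|.
\end{equation}
The Sobolev inequalities on $K$, and on $\R^n$ for Hilbert-space-valued functions, give
\begin{gather}
\|u\|\lesssim\|u\|_{n,4/3},\qquad \|u\|_{0,4}\lesssim\|u\|_{n,2},\label{eq:sob1}\\
\|u\|_{L^\infty(\Sigma)}+\|u\|_{L^4(\R^n;L^\infty(K))}\lesssim\|u\|_{n+d,4}.\label{eq:sob2}
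\end{gather}

\subsection{The Einstein equations and their reduction}
An initial data set consists of a Riemannian metric $\gamma$ and a symmetric $2$-tensor $\kappa$ on $\Sigma$ that satisfy the vacuum constraint equations. We take them to be locally in $H^N\times H^{N-1}$. A solution with these data is a Ricci-flat Lorentzian metric $g$ that induces the metric $\gamma$ and the second fundamental form $\kappa$ on $\{t=0\}$.

\begin{definition}[Wave gauge and reduced equations]
A metric $g$ is in the $\hg$-wave gauge if
\[
V_\lambda:=g^{\mu\nu}\big(\hD_\mu g_{\nu\lambda}-\tfrac12\hD_\lambda g_{\mu\nu}\big)=0.
\]
The reduced Einstein equations are $\mathrm{Ric}[g]_{\mu\nu}=\nabla[g]_{(\mu}V_{\nu)}$.
\end{definition}

Written out, the reduced equations are
\[
g^{\rho\sigma}\hD_\rho\hD_\sigma g_{\mu\nu}
-g^{\rho\sigma}\big(g_{\mu\lambda}\hat R^\lambda{}_{\rho\nu\sigma}+g_{\nu\lambda}\hat R^\lambda{}_{\rho\mu\sigma}\big)
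=Q_{\mu\nu}[g](\hD g,\hD g),
\]
where $Q[g]$ is a quadratic form whose coefficients are polynomial in $g^{-1}$. Put
\[
h=g-\hg,\qquad v=(h,\partial_th,\nabla h).
\]
If $|h|<1$, then $g$ is Lorentzian and $g^{00}<0$. Since $\hg$ is Ricci flat, the curvature term on the left equals $2\hat R\circ h+O(|h|^2)$. Division by $g^{00}$ therefore gives
\begin{equation}\label{eq:reduced}
\partial_t^2h+Ah=F,\qquad F=2B^a\nabla_a\partial_th+H^{ab}\nabla_a\nabla_bh+q .
\end{equation}
Here $B^a=-g^{0a}/g^{00}$ and $H^{ab}=-g^{ab}/g^{00}-\bar g^{ab}$ are smooth functions of $h$ that vanish at $h=0$, and $q$ is a smooth function of $v$ that vanishes to second order at $v=0$. These functions also depend smoothly on the point of $K$, but they have no explicit dependence on $(t,x)$. No further structure will be used.

We quote the classical local theory; see \cite[Chapter VI and Appendix III]{CB} and \cite[Section 6.4]{Hormander}.

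\begin{theorem}[Local theory]\label{thm:local}
Let $N>m>(n+d)/2+1$ be integers, and let $(h_0,h_1)\in H^N\times H^{N-1}$ with $|h_0|\leq1/2$.
\begin{enumerate}
\item Equation \eqref{eq:reduced} has a unique maximal solution $h\in\bigcap_{j\leq2}C^j([0,T);H^{N-j})$ with $|h|<1$ and $(h,\partial_th)|_{t=0}=(h_0,h_1)$. It is smooth if the data are smooth. If $|h|\leq1/2$ and $\|v\|_{m,2}$ is bounded on $[0,T)$, then $T=\infty$.
\item If the data induced on $\{t=0\}$ satisfy the constraints and $V|_{t=0}=0$, then $V\equiv0$ and $g$ is Ricci flat.
\end{enumerate}
\end{theorem}

\subsection{The higher-dimensional Schwarzschild spacetime}
The Schwarzschild metric with mass parameter $C_S$ is $-f\,\di t^2+f^{-1}\di\bar r^2+\bar r^2\sigma_{S^{n-1}}$, where $f=1-C_S\bar r^{2-n}$. For $n\geq5$ it has asymptotically Cartesian harmonic coordinates $(t,x)$ \cite[Section 5.2]{CCL}. In these coordinates, for small $C_S$,
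\begin{equation}\label{eq:tail}
|\partial_x^\alpha(g_S-\eta)|\lesssim C_S|x|^{2-n-|\alpha|}\qquad\text{for }|x|\geq1.
\end{equation}
The dependence on $C_S$ follows from the case $C_S=1$ by scaling.

\section{Dispersive estimates}\label{sec:disp}

In this section tensors are complex valued. We first estimate the wave propagator at complex times, and then return to real times at the cost of some derivatives.

\begin{lemma}[Decay at complex times]\label{lem:complex}
If $s=\operatorname{Re}z>0$, then
\begin{equation}\label{eq:complex}
\|e^{-z\Lambda}f\|_{0,4}\lesssim|z|^{-\beta}s^{-\beta-1/2}\|f\|_{0,4/3}.
\end{equation}
\end{lemma}

\begin{proof}
For $\operatorname{Re}\zeta>0$, we have $e^{-\zeta A}=e^{-\zeta\mL}e^{\zeta\Delta_x}$. The first factor is a contraction of $L^2(K)$, because $\mL\geq0$. The second is convolution with $(4\pi\zeta)^{-n/2}e^{-|x|^2/4\zeta}$. Hence
\[
\|e^{-\zeta A}f\|_{0,\infty}\leq|4\pi\zeta|^{-n/2}\|f\|_{0,1}.
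\]
For $z>0$ and $\lambda\geq0$, the subordination formula states that
\[
e^{-z\sqrt\lambda}
=\frac{z}{2\sqrt\pi}\int_0^\infty e^{-z^2/4\rho}e^{-\rho\lambda}\frac{\di\rho}{\rho^{3/2}}
=\frac{\sqrt z}{2\sqrt\pi}\int_0^\infty e^{-z/4\sigma}e^{-z\sigma\lambda}\frac{\di\sigma}{\sigma^{3/2}},
\]
where $\rho=z\sigma$. The first and last expressions are holomorphic in $\operatorname{Re}z>0$, so they agree there. By the spectral theorem we may replace $\lambda$ by $A$. This gives
\[
\|e^{-z\Lambda}f\|_{0,\infty}
\lesssim|z|^{(1-n)/2}\int_0^\infty e^{-s/4\sigma}\frac{\di\sigma}{\sigma^{(n+3)/2}}\,\|f\|_{0,1}
=C|z|^{-2\beta}s^{-2\beta-1}\|f\|_{0,1}.
\]
Also $\|e^{-z\Lambda}f\|\leq\|f\|$. The Riesz--Thorin theorem for $L^2(K)$-valued functions \cite{BP} now gives \eqref{eq:complex}.
\end{proof}

\begin{lemma}[Decay at real times]\label{lem:real}
Let $n\geq5$, $j\geq0$ and $m\in\{-1,0,1\}$. For all $t\in\R$,
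\[
\|\Lambda^me^{\ii t\Lambda}f\|+\jt t^\beta\|\Lambda^me^{\ii t\Lambda}f\|_{j,4}\lesssim\|f\|_{j+n+2,4/3}.
\]
\end{lemma}

\begin{proof}
By density, we may take $f$ smooth and compactly supported. The operators $\partial_x$ and $\mL$ commute with $\Lambda$, so by \eqref{eq:elliptic} it suffices to take $j=0$.

For $m=0,1$, the $L^2$ bound follows from \eqref{eq:elliptic} and \eqref{eq:sob1}. For $m=-1$, it follows from \eqref{eq:sob1} and
\[
\|\Lambda^{-1}f\|^2=\int_0^\infty s\,(e^{-s\Lambda}f,f)_{L^2}\,\di s
\lesssim\|f\|^2+\|f\|_{0,4/3}^2\int_1^\infty s^{1-n/2}\,\di s,
\]
in which \eqref{eq:complex} was used for $s\geq1$.

For the $L^4$ bound, first note that $\Lambda^{-1}e^{-z\Lambda}f=\int_0^\infty e^{-(z+\rho)\Lambda}f\,\di\rho$. Since $|z+\rho|\geq|z|$ and $\beta>1/2$, lemma \ref{lem:complex} gives
\[
\|\Lambda^{-1}e^{-z\Lambda}f\|_{0,4}\lesssim|z|^{-\beta}s^{-\beta+1/2}\|f\|_{0,4/3}.
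\]
For any integer $l\geq-1$, either $\Lambda^l$ or $\Lambda^{l+1}$ is a power of the differential operator $A$. Letting that power act on $f$, we find
\begin{equation}\label{eq:powers}
\|\Lambda^le^{-z\Lambda}f\|_{0,4}\lesssim|z|^{-\beta}(1+s)s^{-\beta-1/2}\|f\|_{l+1,4/3}.
\end{equation}
Next, $\int_0^\infty s^{n-1}e^{-s(1+\Lambda)}\di s=(n-1)!\,(1+\Lambda)^{-n}$, and so
\[
\Lambda^me^{\ii t\Lambda}f=\frac1{(n-1)!}\int_0^\infty s^{n-1}e^{-s}\,\Lambda^m(1+\Lambda)^ne^{-(s-\ii t)\Lambda}f\,\di s .
\]
Expand $(1+\Lambda)^n$, apply \eqref{eq:powers}, and use $|s-\ii t|\geq\min(s,1)\jt t$. The result is
\[
\|\Lambda^me^{\ii t\Lambda}f\|_{0,4}\lesssim\jt t^{-\beta}\|f\|_{n+2,4/3}
\int_0^\infty\frac{(1+s)\,s^{n-\beta-3/2}}{\min(s,1)^\beta}\,e^{-s}\,\di s .
\]
Near $s=0$ the integrand is $O(s^{n/2-1})$, so the integral is finite.
\end{proof}

\section{Nonlinear and energy inequalities}\label{sec:energy}

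Fix
\[
M=2n+d+4,\qquad r=M+n+d,
\]
so that $r+n+3=2M-1$. The lower bound on $N$ in theorem \ref{thm:main} is $N\geq2M+2$. For a solution of \eqref{eq:reduced} with this regularity, define
\[
X(t)=\|v(t)\|_{2M,2},\qquad Y(t)=\|v(t)\|_{r,4}.
\]
By \eqref{eq:sob1}, these are continuous in $t$, and $Y\lesssim X$. Throughout this section we assume that $Y\leq c_0$, where $c_0\in(0,1)$ is a small constant. By \eqref{eq:sob2}, we may then also assume that $|h|\leq1/2$.

The equation is commuted only once. With $w=A^Mh$, we have
\begin{equation}\label{eq:commuted}
\partial_t^2w+Aw=2B^a\nabla_a\partial_tw+H^{ab}\nabla_a\nabla_bw+G,
\end{equation}
where
\[
G=2[A^M,B^a\nabla_a]\partial_th+[A^M,H^{ab}\nabla_a\nabla_b]h+A^Mq .
\]

\begin{lemma}[Estimate for the nonlinear terms]\label{lem:nonlinear}
One has $\|F\|_{2M-1,4/3}+\|G\|\lesssim XY$.
\end{lemma}

\begin{proof}
Expand $G$, and $\nabla^jF$ for $j\leq2M-1$, by the product and chain rules. The principal symbol of $A^M$ is scalar, so the terms in $G$ containing $2M+1$ derivatives of $v$ cancel. The curvature of $k$ and its derivatives are bounded. Every remaining term is therefore bounded by a constant times
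\[
|\nabla^{j_1}v|\cdots|\nabla^{j_l}v|,\qquad l\geq2,\quad \max_ij_i\leq2M,\quad\sum_ij_i\leq2M+1 .
\]
At most one $j_i$ exceeds $M$. Write $W_j=\sum_{i\leq j}|\nabla^iv|$. By \eqref{eq:sob2},
\[
\|W_M\|_{L^\infty(\Sigma)}+\|W_M\|_{L^4(\R^n;L^\infty(K))}\lesssim Y\leq1 .
\]
Hence each term is $O(W_MW_{2M})$. Since $\|W_{2M}\|\lesssim X$, both bounds follow from H\"older's inequality.
\end{proof}

\begin{lemma}[Energy inequality]\label{lem:energy}
If $Y\leq c_0$ on $[0,t]$, then
\[
X(t)^2\lesssim X(0)^2+\|h(t)\|^2+\|\partial_th(t)\|^2+\int_0^tX^2Y\,\di\tau .
\]
\end{lemma}

\begin{proof}
Define
\[
\mE=\|\partial_tw\|^2+\|\Lambda w\|^2+\int_\Sigma H^{ab}\langle\nabla_aw,\nabla_bw\rangle .
\]
The last term is $O(X^2Y)$. For small $c_0$, \eqref{eq:elliptic} therefore gives $X^2\sim\mE+\|h\|^2+\|\partial_th\|^2$. Pair \eqref{eq:commuted} with $2\partial_tw$ and integrate by parts, which is permitted because $(w,\partial_tw)\in H^2\times H^1$. This yields
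\begin{align*}
\frac{\di\mE}{\di t}=\int_\Sigma\Big(&2\langle G,\partial_tw\rangle-2(\nabla_aB^a)|\partial_tw|^2\\
&-2(\nabla_aH^{ab})\langle\nabla_bw,\partial_tw\rangle+(\partial_tH^{ab})\langle\nabla_aw,\nabla_bw\rangle\Big).
\end{align*}
The first derivatives of $B$ and $H$ are $O(|v|)$, and hence $O(Y)$. With lemma \ref{lem:nonlinear}, we get $|\di\mE/\di t|\lesssim X^2Y$. Integration in $t$ completes the proof.
\end{proof}

\section{Proof of stability}\label{sec:proof}

\subsection{Stability for the reduced equations}
The following result makes no assumption on the form of the data near infinity.

\begin{theorem}[Global existence for the reduced equations]\label{thm:reduced}
Let $n\geq6$ and $N\geq2M+2$. If
\[
D=\sum_{p\in\{4/3,\,2\}}\big(\|h_0\|_{N,p}+\|h_1\|_{N-1,p}\big)
\]
is sufficiently small, then the solution of \eqref{eq:reduced} with data $(h_0,h_1)$ exists for all $t\in\R$, and
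\begin{equation}\label{eq:pointwise}
|h|+|\hD h|\lesssim D\jt t^{-\beta}.
\end{equation}
\end{theorem}

\begin{proof}
The reflection $t\mapsto-t$ is an isometry of $\hg$, so it suffices to consider $t\geq0$. On the maximal interval $[0,T)$ of theorem \ref{thm:local}, let
\[
Z(t)=\sup_{0\leq\tau\leq t}\big(X(\tau)+\jt\tau^\beta Y(\tau)\big).
\]
This is continuous, and $Z(0)\lesssim D$. Suppose that $Z=Z(t)\leq c_0$. Lemma \ref{lem:nonlinear} then gives $\|F(\tau)\|_{2M-1,4/3}\lesssim Z^2\jt\tau^{-\beta}$ for $\tau\leq t$. Apply lemma \ref{lem:real}, with $j=r+1$, to Duhamel's formula
\begin{equation}\label{eq:duhamel}
h(t)=\cos(t\Lambda)h_0+\frac{\sin(t\Lambda)}{\Lambda}h_1+\int_0^t\frac{\sin((t-\tau)\Lambda)}{\Lambda}F(\tau)\,\di\tau
\end{equation}
and to its time derivative. Since $j+n+2=2M-1$ and $\beta>1$, we obtain
\begin{align*}
\|h(t)\|+\|\partial_th(t)\|&\lesssim D+Z^2\int_0^t\jt\tau^{-\beta}\di\tau\lesssim D+Z^2,\\
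Y(t)&\lesssim D\jt t^{-\beta}+Z^2\int_0^t\jt{t-\tau}^{-\beta}\jt\tau^{-\beta}\di\tau\lesssim(D+Z^2)\jt t^{-\beta}.
\end{align*}
Lemma \ref{lem:energy} now gives $X(t)^2\lesssim(D+Z^2)^2+Z^3$. The same bounds hold at earlier times, so
\[
Z(t)\leq C\big(D+Z(t)^{3/2}\big)\qquad\text{whenever }Z(t)\leq c_0 .
\]
For small $D$, continuity implies $Z\lesssim D$ on all of $[0,T)$. Thus $T=\infty$ by theorem \ref{thm:local} with $m=2M$, and \eqref{eq:pointwise} follows from \eqref{eq:sob2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
It remains to construct small data for the reduced equations and to draw the geometric conclusions.

\emph{Change of connection.}
The hypothesis \eqref{eq:small} is stated with $\nabla[\gamma]$, and we need it with $\nabla$. Put $u=\gamma-\bar g$ and
\[
S=\sum_{j\leq N}|\nabla^ju|+\sum_{j\leq N-1}|\nabla^j\kappa|,\qquad
\mu(R)=\sup_{x^1\geq R}\ \sum_{j\leq N/2}\big(|\nabla^ju|+|\nabla^j\kappa|\big).
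\]
Let $S'$ be the analogue of $S$ for $\nabla[\gamma]$. By \eqref{eq:tail}, $\mu$ is continuous and tends to $0$ as $R\to\infty$. The tensor $\nabla[\gamma]-\nabla$ is a sum of contractions of $\gamma^{-1}\otimes\nabla u$. Hence, if $\mu(R)$ is at most a small constant $c_1$, then on $\{x^1\geq R\}$ we have $|S-S'|\lesssim\mu(R)S$, and so $S\leq2S'$. The Sobolev inequality on this half-space, whose constant is independent of $R$, then gives $\mu(R)\lesssim\sqrt\epsilon$. For small $\epsilon$, continuity shows that $\mu(R)\leq c_1$ for every $R$. Therefore $\|S\|\lesssim\sqrt\epsilon$.

\emph{Data for the reduced equations.}
Take unit lapse and zero shift, so that $g=-\di t^2+\gamma$ at $t=0$ and $h_0=u$. Set
\[
(h_1)_{ab}=2\kappa_{ab},\qquad (h_1)_{00}=-2\gamma^{ab}\kappa_{ab},\qquad
(h_1)_{0c}=\gamma^{ab}\big(\nabla_au_{bc}-\tfrac12\nabla_cu_{ab}\big).
\]
The first equation makes $\kappa$ the second fundamental form, and the other two say that $V|_{t=0}=0$. The bound on $S$ gives $\|h_0\|_{N,2}+\|h_1\|_{N-1,2}\lesssim\sqrt\epsilon$.

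On $\{|x|\leq1\}$, the $L^{4/3}$ norm in $x$ is controlled by the $L^2$ norm. On $\{|x|\geq1\}$, \eqref{eq:tail} shows that $h_0$, $h_1$ and their derivatives are $O(C_S|x|^{2-n})$. This is in $L^{4/3}$ there, since $\frac43(n-2)>n$ for $n\geq9$. Hence $D\lesssim\sqrt\epsilon$.

Theorem \ref{thm:reduced} now provides a global solution satisfying \eqref{eq:decay}. By theorem \ref{thm:local}, it is Ricci flat and in the $\hg$-wave gauge.

\emph{Global hyperbolicity and completeness.}
Since $|h|\leq1/2$, every $g$-causal vector $\xi$ satisfies $|\xi|\leq2|\di t(\xi)|$. Thus $t$ is strictly monotone along an inextendible causal curve. If $t$ were bounded in either direction, that end of the curve would have finite length for the complete metric $g_E$, and so would have an endpoint. Therefore $t$ takes every real value exactly once along the curve. The level sets of $t$ are then Cauchy surfaces, so $g$ is globally hyperbolic.

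Finally, consider a maximal causal geodesic, affinely parametrised with $\dot t>0$. Since $\hD\di t=0$, the geodesic equation gives $|\ddot t|\lesssim|\hD h|\,\dot t^2$. By \eqref{eq:pointwise},
\[
\Big|\frac{\di}{\di t}\log\dot t\Big|\lesssim\jt t^{-\beta}.
\]
The right side is integrable, so $\dot t$ is bounded. As $t$ ranges over $\R$, so does the affine parameter. This proves theorem \ref{thm:main}. \qed

\medskip
The assumption $n\geq9$ was used only to place the Schwarzschild tail in $L^{4/3}$, and it can be relaxed.

\begin{corollary}\label{cor:six}
Theorem \ref{thm:main} holds for all $n\geq6$.
\end{corollary}

\begin{proof}
Let $\chi\in C_c^\infty(\R^n)$ equal $1$ on $\{|x|\leq1\}$, and let $\theta=(1-\chi)h_0$. The tensors $h_1$ and $\partial_x\theta$, and their derivatives, are $O(C_S|x|^{1-n})$ for $|x|\geq1$. This is in $L^{4/3}$ there for $n\geq5$. So $(\chi h_0,h_1)$ satisfies the same bounds as before, and only $\theta$ needs attention.

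The tensor $\theta$ has only Euclidean components and is constant on $K$. Hence $\mL\theta=0$ and $\Lambda\theta=(-\Delta_x)^{1/2}\theta$. The Riesz transforms are bounded on $L^{4/3}(\R^n)$, so
\[
\|\Lambda\theta\|_{N-1,4/3}\lesssim\|\partial_x\theta\|_{N-1,4/3}\lesssim C_S .
\]
In the proof of theorem \ref{thm:reduced}, the $L^{4/3}$ norm of $h_0$ was used only for the first term in \eqref{eq:duhamel} and its time derivative. The contributions of $\theta$ to these are $\Lambda^{-1}\cos(t\Lambda)(\Lambda\theta)$ and $-\sin(t\Lambda)(\Lambda\theta)$. Lemma \ref{lem:real} with $f=\Lambda\theta$ gives the same estimates for them, and the rest of the proof is unchanged.
\end{proof}

\end{document}
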